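\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\step}[2]{\smallbreak\noindent$\bullet$ \emph{Step #1: #2.}}
\allowdisplaybreaks

\title[Hyperbolic systems with nonlinear damping]{Large time decay for partially dissipative hyperbolic systems with nonlinear damping: optimal rates for the $p$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partially dissipative hyperbolic systems, nonlinear damping, Kalman rank condition, hypocoercivity, optimal decay rates}

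\begin{document}

\begin{abstract}
We consider symmetric hyperbolic systems on the real line in which some components undergo a friction of order $r>1$. Under the Kalman rank condition, we prove that every finite-energy solution tends to zero, whatever the value of $r$, and that the convergence is polynomial for localized $H^1$ data.

For the $p$-system with friction $|u|^{r-1}u$ we find the exact rates. For compactly supported $H^1$ data, the $L^2$ norm is $O(t^{-r/4})$ if $1<r\le2$ and $O(t^{-1/(2(r-1))}(\log t)^{-1/2})$ if $r>2$, and both bounds are attained. This improves the logarithmic stability theorem proved for $1<r<3$ by Crin-Barat, Shou and Zuazua, and shows that $r=3$ is not a threshold for decay. The data may be large, and no Fourier analysis is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}
This paper is about the decay, as $t\to\infty$, of the solutions of
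\begin{equation}\label{sys}
\partial_tU+A\partial_xU=-F(U),\qquad U(x,0)=U_0(x),\qquad (x,t)\in\R\times\R_+.
\end{equation}
Here $U=(U_1,U_2)\in\R^{n_1}\times\R^{n_2}=\R^n$, the constant matrix $A=(A_{i,j})_{i,j=1,2}$ is symmetric, and $F(U)=(0,f(U_2))$. The friction $f$ is locally Lipschitz and, for some $r>1$, $\kappa>0$ and all $X,Y\in\R^{n_2}$,
\begin{equation}\label{f}
\langle f(X)-f(Y),X-Y\rangle\ge0,\qquad \langle f(X),X\rangle\ge\kappa|X|^{r+1},\qquad |f(X)|\le\kappa^{-1}|X|^r.
\end{equation}
We write $B$ for the projection $U\mapsto(0,U_2)$ and impose the \emph{Kalman rank condition}
\begin{equation}\label{K}
\operatorname{rank}\,(B,AB,\dots,A^{n-1}B)=n.
\end{equation}

The main example is the nonlinearly damped $p$-system for $U=(\rho,u)$,
\begin{equation}\label{psys}
\left\{\begin{aligned}
&\partial_t\rho+\partial_xu=0,\\
&\partial_tu+\partial_x\rho+|u|^{r-1}u=0,
\end{aligned}\right.
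\end{equation}
a model for gas flow in a pipe with wall friction. With $\rho=\partial_x\phi$ and $u=-\partial_t\phi$, it is the case $d=1$ of
\begin{equation}\label{wave}
\partial_t^2\phi-\Delta\phi+|\partial_t\phi|^{r-1}\partial_t\phi=0,\qquad x\in\R^d,
\end{equation}
and $\|(\rho,u)\|_{L^2}^2$ is twice the wave energy.

\subsection{Aims of the paper}
Crin-Barat, Shou and Zuazua \cite{CSZ} developed a hypocoercivity method in the physical space. It applies to all systems satisfying \eqref{K} when the friction is linear. For nonlinear friction, it gives a logarithmic rate for \eqref{psys} with $1<r<3$. We improve this last theorem in three respects: we allow every $r>1$, we treat every system satisfying \eqref{K}, and for \eqref{psys} we obtain the optimal rates, with matching lower bounds.

\subsection{Existing stability results}
For linear friction, \eqref{K} is equivalent to the condition of Shizuta and Kawashima \cite{SK}, and it leads to heat-like decay \cite{BZ}. A Fourier-free proof of $\|U_2(t)\|_{L^2}+\|\partial_xU(t)\|_{L^2}\le C(1+t)^{-1/2}\|U_0\|_{H^1}$ is given in \cite[Theorem 2.1]{CSZ}. The recent works \cite{SXZ,CSZhu} contain sharp rates and allow time-dependent coefficients. They rely on a dissipative linearization, whereas the linearization of \eqref{sys} at $0$ conserves the energy.

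For \eqref{wave}, Mochizuki and Motai \cite{MM} proved logarithmic energy decay for a dense set of data if $1<r\le1+2/d$. They also constructed non-decaying solutions if $d\ge2$ and $r>1+2/(d-1)$. Polynomial rates were later obtained by Todorova and Yordanov \cite{TY} for $d\ge3$ and $1<r\le(d+2)/(d+1)$, and by Wakasa and Yordanov \cite{WY} for $d=1$ and $1<r<3$. For \eqref{psys}, \cite[Theorem 2.6]{CSZ} states that
\begin{equation}\label{old}
\|(\rho,u)(t)\|_{L^2}\le C_q\log^{-q}(1+t)
\end{equation}
if $1<r<3$, $q>0$, $(\rho_0,u_0)\in H^1$, $\rho_0\in L^1$ and $\log^q(1+|x|)(\rho_0,u_0)\in L^2$. The remark following that theorem lists $r=3$ as open and reports that the energy does not decay for $r>3$. However, the non-decay theorem of \cite{MM} requires $d\ge2$, and we shall see that it has no analogue on the line.

To our knowledge, no decay was known on the line for $r>3$, no polynomial rate for $r=3$, and no rate had been proved optimal for any $r>1$. We know of no earlier result for the general class \eqref{sys}--\eqref{K}.

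\subsection{Outline of the paper}
The theorems are stated in Section \ref{sec:main}. Section \ref{sec:hypo} contains a hypocoercive inequality, which is applied to general systems in Section \ref{sec:gen} and to the $p$-system in Section \ref{sec:nash}. The logarithmic correction for $r>2$ is derived in Section \ref{sec:log}. Section \ref{sec:ext} lists open problems, and the appendix contains two elementary lemmas.

\section{Main results and methodology}\label{sec:main}

The system \eqref{sys} generates a contraction semigroup on $L^2$ (Lemma \ref{lem:wp}), and solutions are understood in this sense. We set
\[
\alpha:=\frac1{r-1}.
\]
Unless stated otherwise, the constants $c,C>0$ may depend on the system and on the data, but not on time.

\subsection{Decay under the Kalman rank condition}

\begin{theorem}\label{thm1}
Let $r>1$, assume \eqref{f} and \eqref{K}, and let $U$ solve \eqref{sys}.
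\begin{enumerate}
\item For every $U_0\in L^2$, $\|U(t)\|_{L^2}\to0$ as $t\to\infty$.
\item If $1<r<3$, there exists $\gamma>0$, independent of the data, such that $\|U(t)\|_{L^2}^2\le C(1+t)^{-\gamma}$ for every compactly supported $U_0\in H^1$.
\item If $r\ge3$ and $U_0\in H^1$, then
\[
\|U(t)\|_{L^\infty}\le C(1+t)^{-\frac1{r-1}}.
\]
If moreover $U_0\in L^p$ for some $1<p<2$, then
\[
\|U(t)\|_{L^2}^2\le C(1+t)^{-\frac{2-p}{r-1}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The condition \eqref{K} is necessary for (1). If it fails, there is $X\ne0$ with $AX=\lambda X$ and $BX=0$, and $\varphi(x-\lambda t)X$ is a solution for every $\varphi\in L^2$.
\item Both exponents in (3) are optimal for \eqref{psys}, see Remark \ref{rem:opt}. We do not claim that the exponent in (2) is optimal.
\end{itemize}
\end{remark}

\textit{Strategy of proof of Theorem \ref{thm1}.} For $r\le3$ we pair $U$ with its primitive, as in \cite{MM,CSZ}, through the compensating matrix of \cite{SK}. This is not enough for $r>3$. We then use that, by \eqref{K}, each characteristic family damps itself, while distinct families only meet transversally. Bilinear estimates in the spirit of Glimm \cite{Glimm} and Tartar \cite{Tartar} control these interactions as soon as the scale-invariant norm $\|U(t)\|_{L^{r-1}}$ is small. For $r\ge3$, every $H^1$ solution eventually has this property.

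\subsection{Optimal rates for the $p$-system}

\begin{theorem}\label{thm2}
Let $r>1$ and let $U=(\rho,u)$ solve \eqref{psys} with $U_0\in L^2$.
\begin{enumerate}
\item If $M:=\|U_0\|_{L^1}<\infty$, then, for all $t>0$ and with $C_r$ depending only on $r$,
\begin{equation}\label{nash}
\|U(t)\|_{L^2}^2\le C_r\Big(Mt^{-\frac1{r-1}}+M^{\frac{r+3}2}t^{-\frac r2}\Big).
\end{equation}
\item If $1<r\le2$, $U_0\in L^1$ and $\int_\R\rho_0\,dx\ne0$, then
\[
c\,t^{-\frac r4}\le\|U(t)\|_{L^2}\le C\,t^{-\frac r4},\qquad t\ge1.
\]
\item If $\log^q(1+|x|)U_0\in L^2$ for some $q>0$, then \eqref{old} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Part (1) uses $u_0\in L^1$, which is not assumed in \cite{CSZ}. Part (3) covers all the data of \cite[Theorem 2.6]{CSZ}, and removes the hypotheses $r<3$, $U_0\in H^1$ and $\rho_0\in L^1$ from \eqref{old}.
\item Formally, dropping $\partial_tu$ in \eqref{psys} gives $\partial_t\rho=\partial_x(|\partial_x\rho|^{1/r-1}\partial_x\rho)$, whose source-type solutions have width $t^{r/2}$. This explains the rate in (2). It also explains the change at $r=2$, where that width reaches the light cone.
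\end{itemize}
\end{remark}

\textit{Strategy of proof of Theorem \ref{thm2}.} Convex functionals of the Riemann invariants of \eqref{psys} are nonincreasing, as observed by Haraux \cite{Haraux} (see also \cite{CMP}). In particular, the $L^1$ norm stays bounded. We combine this with a nonlocal corrector of the type used in \cite{DMS}. As in \cite{BDMMS}, the outcome plays the role of Nash's inequality. Here the length scale of the corrector is adapted to the time and to the mass.

\subsection{The logarithmic correction for $r>2$}
For $r>2$, the estimate \eqref{nash} cannot be improved uniformly on bounded subsets of $L^1$ (Remark \ref{rem:opt}). Nevertheless, each compactly supported solution decays slightly faster.

\begin{theorem}\label{thm3}
Let $r>2$ and let $U=(\rho,u)$ solve \eqref{psys} with a compactly supported $U_0\in H^1$. Then
\begin{equation}\label{logup}
\|U(t)\|_{L^2}\le C\,t^{-\frac1{2(r-1)}}(\log t)^{-\frac12},\qquad t\ge2.
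\end{equation}
If $\rho_0\ge|u_0|$ and $\rho_0\not\equiv0$, then, for all large $t$,
\begin{equation}\label{loglow}
\|U(t)\|_{L^2}\ge c\,t^{-\frac1{2(r-1)}}(\log t)^{-\frac12}.
\end{equation}
If we only assume $\int_\R\rho_0\,dx\ne0$, then \eqref{loglow} holds along a sequence of times tending to infinity.
\end{theorem}

\textit{Strategy of proof of Theorem \ref{thm3}.} The energy is carried by two pulses near the light cone. Along the rays, each pulse approximately solves an ordinary differential equation; a reduction of this kind was used for $d=2$ in \cite{KMS}. The additional effect on the line is that each pulse emits a wave in the opposite direction, which later feeds the other pulse. Let $h(y)$ be the amplitude emitted at distance $y$ from the cone, and let $k(s)=e^sh(e^s)$. The feedback reads $k(s)\approx\alpha k(\alpha s)$, a relation solved by $1/s$. We prove two inequalities of this form, with summable errors, and deduce that $h(y)$ has size $1/(y\log y)$.

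\section{A hypocoercive inequality in the physical space}\label{sec:hypo}

We use the notation
\[
E(t):=\|U(t)\|_{L^2}^2,\qquad \cD(t):=\|U_2(t)\|_{L^{r+1}}.
\]
For $H^1$ data, \eqref{f} and the symmetry of $A$ give
\begin{equation}\label{energy}
E'+2\kappa\cD^{r+1}\le0.
\end{equation}
Let $\lambda_j$ be the distinct eigenvalues of $A$, let $\Pi_j$ be the orthogonal spectral projections, and let $V_j:=\Pi_jU$. Then
\begin{equation}\label{char}
(\partial_t+\lambda_j\partial_x)V_j=-\Pi_jF(U).
\end{equation}
An eigenvector $X$ with $BX=0$ would satisfy $BA^kX=0$ for all $k$, against \eqref{K}. Hence there is $c_K>0$ such that
\begin{equation}\label{SK}
|B\Pi_jX|\ge c_K|\Pi_jX|\qquad\text{for all }j\text{ and all }X\in\R^n.
\end{equation}

For $0<L\le\infty$, set $H_L(x):=\frac12\operatorname{sgn}(x)e^{-|x|/L}$ and $G_L(x):=\frac1{2L}e^{-|x|/L}$, so that $H_L'=\delta_0-G_L$ and $G_\infty=0$. The corrector is
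\[
\cI_L(t):=\big(U,K(H_L*U)\big)_{L^2},\qquad K:=\sum_{j\ne k}\frac{\Pi_jB\Pi_k}{\lambda_j-\lambda_k}.
\]

\begin{lemma}[Time-derivative of $\cI_L$]\label{lem:cor}
Let $U_0\in H^1\cap L^1$, with compact support if $L=\infty$. Then, with $C$ independent of $L$ and $U_0$,
\begin{equation}\label{cor}
\cI_L'+c_K^2E\le\|U_2\|_{L^2}^2+\frac CL\|U\|_{L^1}^2+C\cD^r\|H_L*U\|_{L^{r+1}(\operatorname{supp}U(t))}.
\end{equation}
\end{lemma}

\begin{proof}
Since $K$ is skew-symmetric and $H_L$ is odd, the bilinear form defining $\cI_L$ is symmetric. An integration by parts therefore gives
\[
\cI_L'=2\big(\partial_tU,K(H_L*U)\big)_{L^2}=2\big(U,AK(U-G_L*U)\big)_{L^2}-2\big(F(U),K(H_L*U)\big)_{L^2}.
\]
We have $AK-KA=B-\sum_j\Pi_jB\Pi_j$. By \eqref{SK},
\[
2\langle X,AKX\rangle=\langle X,(AK-KA)X\rangle=|BX|^2-\sum_j|B\Pi_jX|^2\le|BX|^2-c_K^2|X|^2.
\]
The other terms are estimated by $\|G_L*U\|_{L^\infty}\le\|U\|_{L^1}/(2L)$, \eqref{f} and H\"older's inequality.
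\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:gen}

\subsection{Time-weighted estimates for $1<r\le3$}\label{sub:small}
Let $U_0\in H^1$ be supported in $[-R,R]$, with $R\ge1$, and let $0\le\gamma\le(r-1)/2$. In this subsection, $C$ is independent of $U_0$ and $\gamma$, while $C_0$ may depend on both. Put $\tau:=R+t$ and $\sigma:=(r-1)/(r+1)$. The solution is supported in $J_t:=\{|x|\le R+|A|t\}$, and $|J_t|\le C\tau$. We define $W:=H_\infty*U$ and
\[
\beta(t):=\cD(t)+\tau^{-1}\|W(t)\|_{L^{r+1}(J_t)},\qquad Y(T):=\int_0^T\tau^{\gamma-1}E\,dt,\qquad Z(T):=\int_0^T\tau^\gamma\beta^{r+1}\,dt.
\]

\step1{Control of the primitive}
By H\"older's inequality, $\|W_2\|_{L^{r+1}(J_t)}\le|J_t|\,\cD$. The first component solves $\partial_tW_1+A_{1,1}\partial_xW_1=-A_{1,2}U_2$ with bounded initial datum. Since $A_{1,1}$ is symmetric, its transport group is uniformly bounded on $L^\infty$ and on $L^{r+1}$. Duhamel's formula then gives
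\[
\beta(t)\le C_0\tau^{-\frac r{r+1}}+C\cD(t)+\frac C\tau\int_0^t\cD(s)\,ds.
\]
We apply Hardy's inequality
\[
\int_0^\infty\tau^\gamma\Big(\frac1\tau\int_0^\tau\varphi\Big)^{r+1}d\tau\le\Big(\frac{r+1}{r-\gamma}\Big)^{r+1}\int_0^\infty\tau^\gamma\varphi^{r+1}\,d\tau,\qquad\varphi\ge0,
\]
and then \eqref{energy} multiplied by $\tau^\gamma$. Since $\gamma<r-1$, we obtain
\begin{equation}\label{Z}
Z(T)\le C_0+C\int_0^T\tau^\gamma\cD^{r+1}\,dt\le C_0+C\gamma\,Y(T).
\end{equation}

\step2{Control of the energy}
H\"older's inequality on $J_t$ yields
\[
\|U_2\|_{L^2}^2\le C\tau^\sigma\beta^2,\qquad\cD^r\|W\|_{L^{r+1}(J_t)}\le\tau\beta^{r+1},\qquad|\cI_\infty|\le C\tau^{1+\frac\sigma2}\beta E^{\frac12}.
\]
For $T\ge R$, multiply \eqref{cor}, with $L=\infty$, by $\omega(t):=\min\{1,2-t/T\}\tau^{\gamma-1}$ and integrate over $[0,2T]$. We have $\omega(2T)=0$ and $|\omega'|\le4\tau^{\gamma-2}$. Also $Y(2T)\le2Y(T)$, because $\tau^{\gamma-1}E$ is nonincreasing. Hence
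\[
Y(2T)\le C_0+C\int_0^{2T}\tau^{\gamma-1}\big(\tau^{\frac\sigma2}\beta E^{\frac12}+\tau^\sigma\beta^2+\tau\beta^{r+1}\big)\,dt.
\]
Absorbing $E$ by Young's inequality and then using H\"older's inequality in time, we get
\begin{equation}\label{Y}
Y(2T)\le C_0+CZ(2T)+CZ(2T)^{1-\sigma}\Big(\int_0^{2T}\tau^{\gamma-\frac2{r-1}}\,dt\Big)^\sigma.
\end{equation}

\step3{Decay}
If $r<3$ and $\gamma<(3-r)/(r-1)$, the last integral is bounded. Then \eqref{Z} and \eqref{Y} give $Y(2T)\le C_0+C\gamma Y(2T)$. We fix $\gamma>0$ so small that $C\gamma\le1/2$, and $Y$ is bounded. As $T(R+T)^{\gamma-1}E(T)\le Y(T)$, this proves (2).

If $r=3$, we take $\gamma=0$. Then $Z$ is bounded, and \eqref{Y} gives
\[
E(2T)\log(2T/R)\le Y(2T)\le C_0(1+\log T)^{\frac12}.
\]
So $E(t)\to0$. By density and $L^2$ contraction, (1) holds for $1<r\le3$.

\subsection{Interaction estimates for $r>2$}

\begin{proposition}\label{prop}
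Let $r>2$ and $U_0\in H^1\cap L^{r-1}$, and suppose that $\|U(t)\|_{L^{r-1}}\to0$ as $t\to\infty$. Then $\|U(t)\|_{L^\infty}\le C(1+t)^{-\alpha}$. Moreover, $\sup_{t\ge0}\|U(t)\|_{L^p}<\infty$ for every $1<p<\infty$ such that $U_0\in L^p$.
\end{proposition}

\begin{proof}
In Steps 1 and 2, the constants do not depend on the solution.

\step1{Each family damps itself}
Set $a_j:=|V_j|$ and $b_j:=\sum_{k\ne j}a_k$, and fix a small $\eta>0$. If $b_j\le\eta a_j$, then $|U_2|\ge(c_K-\eta)a_j$ by \eqref{SK}. Writing $V_j=U-\sum_{k\ne j}V_k$, we find
\[
\langle F(U),V_j\rangle\ge\kappa|U_2|^{r+1}-\kappa^{-1}|U_2|^rb_j\ge c\,a_j^{r+1}.
\]
If $b_j>\eta a_j$, then $|\langle F(U),V_j\rangle|+c\,a_j^{r+1}\le Ca_jb_j^r$. By \eqref{char}, almost everywhere on each line of speed $\lambda_j$,
\begin{equation}\label{aj}
(\partial_t+\lambda_j\partial_x)a_j+c\,a_j^r\le C_1\sum_{k\ne j}a_k^r.
\end{equation}

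\step2{Bilinear estimates}
Let $p>1$ with $U_0\in L^p$, and let $0\le t_0\le T$. Define
\[
\Phi_{j,p}(y):=a_j^p(y+\lambda_jt_0,t_0)+pC_1\sum_{k\ne j}\int_{t_0}^T(a_j^{p-1}a_k^r)(y+\lambda_js,s)\,ds,\qquad X_p(T):=\sum_j\|\Phi_{j,p}\|_{L^1}.
\]
By Lemma \ref{lem:wp}, $X_p$ is finite and continuous in $T$. Moreover $X_p(t_0)$ is comparable to $\|U(t_0)\|_{L^p}^p$. Multiplying \eqref{aj} by $pa_j^{p-1}$ and integrating, we obtain
\begin{equation}\label{Phi}
a_j^p(x,t)\le\Phi_{j,p}(x-\lambda_jt)\quad\text{for }t_0\le t\le T,\qquad\int_{t_0}^T\!\!\int_\R a_j^{p+r-1}\,dxdt\le CX_p(T).
\end{equation}
For $j\ne k$, the change of variables $(x,t)\mapsto(x-\lambda_jt,x-\lambda_kt)$ then gives
\[
\int_{t_0}^T\!\!\int_\R a_j^pa_k^{r-1}\,dxdt\le\frac{X_p(T)X_{r-1}(T)}{|\lambda_j-\lambda_k|}.
\]
For every $\theta>0$, distinguishing the cases $a_j\le\theta a_k$ and $a_j>\theta a_k$ shows that
\[
a_j^{p-1}a_k^r\le\theta^{p-1}a_k^{p+r-1}+\theta^{-1}a_j^pa_k^{r-1}.
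\]
We insert this in the definition of $X_p$ and choose $\theta$ small, depending on $p$, to absorb the first term. The result is
\begin{equation}\label{Xp}
X_p(T)\le2X_p(t_0)+C_pX_p(T)X_{r-1}(T).
\end{equation}

\step3{$L^p$ bounds}
Take first $p=r-1>1$. If $t_0$ is so large that $8C_{r-1}X_{r-1}(t_0)<1$, then \eqref{Xp} and continuity give $X_{r-1}(T)\le4X_{r-1}(t_0)$ for all $T\ge t_0$. So we can make $\sup_TX_{r-1}(T)$ as small as we wish by increasing $t_0$. For general $p$ and $t_0$ large, \eqref{Xp} then gives $X_p(T)\le4X_p(t_0)$. By \eqref{Phi}, $U$ is bounded in $L^p$.

\step4{Pointwise decay}
Let $m(t):=\sup_{s\ge t}\|U(s)\|_{L^\infty}$. Take $t\ge t_0$ and $T\ge2t$. For $k\ne j$, \eqref{Phi} gives
\[
\int_{T-t}^Ta_k^r(y+\lambda_js,s)\,ds\le m(t)\int_\R\Phi_{k,r-1}\big(y+(\lambda_j-\lambda_k)s\big)\,ds\le Cm(t)X_{r-1}(T).
\]
We apply Lemma \ref{lem:ode}(c) to \eqref{aj} on $[T-t,T]$. If $t_0$ is large enough, we obtain
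\[
m(2t)\le Ct^{-\alpha}+2^{-\alpha-1}m(t),\qquad t\ge t_0.
\]
Since $m$ is bounded, iteration shows that $t^\alpha m(t)$ is bounded.
\end{proof}

\subsection{Conclusion for $r\ge3$}
Let $U_0\in H^1$, so that $U_0\in L^{r-1}$. We claim that $\|U(t)\|_{L^{r-1}}\to0$. For $r=3$ this was proved in Subsection \ref{sub:small}. For $r>3$, it is enough to show that $\|U(t)\|_{L^\infty}\to0$, since $E$ is bounded. We use the invariance principle, as in \cite{Dafermos}.

Suppose that $|U(x_k,t_k)|\ge\varepsilon>0$ with $t_k\to\infty$. The functions $U(x_k+\cdot,t_k+\cdot)$ are bounded and equicontinuous on $\R\times\R_+$. A subsequence converges locally uniformly to some $\bar U\in L^\infty(\R_+;L^2)$ with $\bar U(0,0)\ne0$. Since $\cD^{r+1}$ is integrable in time, $B\bar U=0$. Hence $\bar U$ solves the undamped system, and $\bar U(x,t)=\sum_j\bar V_j(x-\lambda_jt)$ with $\bar V_j=\Pi_j\bar U(\cdot,0)\in L^2$. The speeds are distinct, so \eqref{SK} gives
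\[
0=\lim_{t\to\infty}\|B\bar U(t)\|_{L^2}^2=\sum_j\|B\bar V_j\|_{L^2}^2\ge c_K^2\|\bar U(0)\|_{L^2}^2>0.
\]
This contradiction proves the claim.

Proposition \ref{prop} and the inequality $E\le\|U\|_{L^\infty}^{2-p}\|U\|_{L^p}^p$ now give (3). Finally, (1) for $r>3$ follows from (3) by density and $L^2$ contraction. \qed

\section{Optimal rates: Proof of Theorem \ref{thm2}}\label{sec:nash}

\subsection{Riemann invariants}
Let $g(a):=|a|^{r-1}a$ and $(v,w):=2^{-\frac{r+1}{r-1}}(\rho+u,\rho-u)$. The system \eqref{psys} becomes
\begin{equation}\label{vw}
(\partial_t+\partial_x)v=-2g(v-w),\qquad(\partial_t-\partial_x)w=2g(v-w).
\end{equation}
For $U_0\in H^1\cap L^1$, it follows that
\begin{equation}\label{kato}
(\partial_t+\partial_x)|v|+(\partial_t-\partial_x)|w|=-2g(v-w)(\operatorname{sgn}v-\operatorname{sgn}w)\le0.
\end{equation}
Thus $\int(|v|+|w|)\,dx$ is nonincreasing, and $\|U(t)\|_{L^1}\le\sqrt2\,\|U_0\|_{L^1}$. As $\int(v+w)\,dx$ is conserved, the property $v,w\ge0$, that is $\rho\ge|u|$, is preserved in time. By approximation, it is preserved for all $L^2$ data.

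\subsection{Upper bound}
Here $C$ depends only on $r$. By mollification and $L^2$ contraction, we may assume that $U_0\in H^1\cap L^1$ and $M>0$. For all $L,\delta\in(0,\infty)$,
\[
|\cI_L|\le CM^2,\qquad\|H_L*U\|_{L^{r+1}}\le CL^{\frac1{r+1}}M,\qquad\|u\|_{L^2}^2\le C\delta M+\delta^{1-r}\cD^{r+1}.
\]
We integrate \eqref{cor} over $[t,2t]$ with $L=M/\delta$. Since $E$ is nonincreasing and $\int_t^{2t}\cD^{r+1}\le E(t)$, we get
\[
tE(2t)\le C\Big(M^2+t\delta M+\delta^{1-r}E(t)+(t\delta M)^{\frac1{r+1}}\big(M^{1+\frac1r}\delta^{-\frac2r}E(t)\big)^{\frac r{r+1}}\Big).
\]
By Young's inequality,
\begin{equation}\label{rec}
E(2t)\le CM\Big(\frac Mt+\delta\Big)+\frac Ct\Big(\delta^{1-r}+M^{1+\frac1r}\delta^{-\frac2r}\Big)E(t).
\end{equation}
Set $\Theta(t):=t^{-\alpha}+M^{\frac{r+1}2}t^{-\frac r2}$ and $b:=\max\{\alpha,r/2\}$. Then $\Theta(t)\le2^b\Theta(2t)$, and
\[
\frac Mt=\big(t^{-\alpha}\big)^{\frac{r-1}{r+1}}\big(M^{\frac{r+1}2}t^{-\frac r2}\big)^{\frac2{r+1}}\le\Theta(t).
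\]
Choose $\delta=N\Theta(t)$. The coefficient of $E(t)$ in \eqref{rec} is at most $C(N^{1-r}+N^{-2/r})$, and we fix $N=N(r)$ so that it is at most $2^{-b-1}$. This gives
\[
\frac{E(2t)}{M\Theta(2t)}\le C+\frac12\,\frac{E(t)}{M\Theta(t)},\qquad t>0.
\]
The quotient $E/(M\Theta)$ tends to $0$ as $t\to0$, so it never exceeds $2C$. This is \eqref{nash}.

\subsection{Lower bound for $1<r\le2$}
In this range $\alpha\ge r/2$, so \eqref{nash} gives $E(t)\le C(1+t)^{-r/2}$. By \eqref{energy}, $\int_t^\infty\cD^{r+1}\le C(1+t)^{-r/2}$. H\"older's inequality on dyadic intervals then yields
\[
\int_0^t\cD(s)\,ds\le Ct^{\frac r{2(r+1)}},\qquad t\ge1.
\]
Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and let $\ell=Nt^{r/2}$. The first equation of \eqref{psys} gives
\[
\Big|\int_\R(\rho(x,t)-\rho_0(x))\chi(x/\ell)\,dx\Big|\le C\ell^{-\frac1{r+1}}\int_0^t\cD(s)\,ds\le CN^{-\frac1{r+1}}.
\]
So, for a large $N$ and all $t\ge1$,
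\[
\frac12\Big|\int_\R\rho_0\,dx\Big|\le\Big|\int_\R\rho(x,t)\chi(x/\ell)\,dx\Big|\le C\ell^{\frac12}\|\rho(t)\|_{L^2}.
\]
This proves (2).

\subsection{Logarithmically weighted data}
Fix $t\ge2$ and a small $\varepsilon>0$. Let $\widetilde U$ be the solution with initial datum $U_0\mathbf 1_{\{|x|\le t^\varepsilon\}}$, whose $L^1$ norm is at most $Ct^{\varepsilon/2}$. By \eqref{nash}, $\|\widetilde U(t)\|_{L^2}$ is bounded by a negative power of $t$ if $\varepsilon$ is small enough. By contraction,
\[
\|(U-\widetilde U)(t)\|_{L^2}\le\|U_0\|_{L^2(|x|>t^\varepsilon)}\le C\log^{-q}(1+t).
\]
This proves (3). \qed

\begin{remark}\label{rem:opt}
Let $v_0\ge0$ and $w_0=0$. By \eqref{vw} and Lemma \ref{lem:ode}(b), $v(x+t,t)\ge\Psi(2t,v_0(x))$, with $\Psi$ as in \eqref{Psi}.
\begin{itemize}
\item The choice $v_0=(1+|x|)^{-1/q}$, with $1<q<p$, gives $\|U(t)\|_{L^\infty}\ge ct^{-\alpha}$ and $E(t)\ge ct^{-\alpha(2-q)}$ for $t\ge1$. So the exponents in Theorem \ref{thm1}(3) are optimal.
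\item The choice $v_0=T^{-\alpha}\varphi(T^{-\alpha}x)$, with a fixed bump function $\varphi\ge0$, gives $E(T)\ge cT^{-\alpha}$ with $c$ and $M$ independent of $T$. So the first term in \eqref{nash} is optimal.
\end{itemize}
\end{remark}

\section{The logarithmic correction: Proof of Theorem \ref{thm3}}\label{sec:log}

Let $r>2$, so that $0<\alpha<1$ and $\alpha r=1+\alpha$. Let $U_0$ be supported in $[-R,R]$, with $R\ge1$. We regard $v$ and $w$ as functions of
\[
y:=t-x+R,\qquad z:=t+x+R.
\]
They are supported in $\Omega:=\{y,z\ge0,\ y+z\ge2R\}$, they vanish for $y=0$ and for $z=0$, and \eqref{vw} reads
\begin{equation}\label{null}
\partial_zv=-g(v-w),\qquad\partial_yw=g(v-w).
\end{equation}
The system is invariant under the exchange $(y,z,v,w)\leftrightarrow(z,y,w,v)$. Each estimate below has a mirror image, which we use freely. The values on the line $x=0$ are denoted by
\[
h_+(y):=v(y,y),\qquad h_-(z):=w(z,z),\qquad y,z\ge2R.
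\]
Finally, $\Psi$ is the flow \eqref{Psi}, and $\theta:=(1+\alpha)/2\in(\alpha,1)$.

\subsection{Pointwise estimates}
The solution is bounded in $L^1\cap L^\infty$ and tends to zero in $L^2$, hence also in $L^{r-1}$. Proposition \ref{prop} gives $|v|+|w|\le C(y+z)^{-\alpha}$ in $\Omega$.

By \eqref{kato}, $\partial_z|v|+\partial_y|w|\le0$. Integrating this over the intersection of $\Omega$ with $[0,Y]\times[0,z]$ and letting $Y\to\infty$, we get
\[
\int_0^\infty|v(y,z)|\,dy\le C\|U_0\|_{L^1},\qquad z\ge2R.
\]
Since $g$ is increasing, $\partial_y|w|\le|v|^r\le Cz^{-1}|v|$. Therefore $|w|\le C/z$ for $z\ge2R$, and this bound is trivial for $z\le2R$. By symmetry, $|v|\le C/y$.

Consequently, in the sector $\{0\le y\le z,\ z\ge2R\}$,
\begin{equation}\label{mu}
|v|\le C\mu,\qquad|w|\le\frac Cz\le C\mu,\qquad|g(v-w)-g(v)|\le\frac Cz\mu^{r-1},\qquad\mu:=\min\{z^{-\alpha},y^{-1}\}.
\end{equation}
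For $2R\le y\le z$, Lemma \ref{lem:ode}(a) gives
\[
|v(y,z)-\Psi(z-y,h_+(y))|\le C\int_y^\infty\min\{\zeta^{-1},y^{1-r}\}\frac{d\zeta}\zeta\le Cy^{1-r}\log y.
\]
Changing the first argument of $\Psi$ from $z-y$ to $z$ costs at most $y|h_+(y)|^r\le Cy^{1-r}$. Hence
\begin{equation}\label{approx}
|v(y,z)-\Psi(z,h_+(y))|\le Cy^{1-r}\log y,\qquad2R\le y\le z.
\end{equation}

\subsection{Upper bound}
\mbox{}
\step1{A closed inequality for $h_\pm$}
Let $z=e^s$ be large and $I:=[z^\alpha s^{-2},z^\alpha s^2]\subset[2R,z]$. By \eqref{null}, $h_-(z)=\int_0^zg(v-w)\,dy$. We modify this integral three times.
\begin{itemize}
\item Replacing $g(v-w)$ by $g(v)$ costs at most $Cz^{-1}\int_0^\infty\mu^{r-1}dy\le Cz^{\alpha-2}$, by \eqref{mu}.
\item Restricting the integral to $I$ costs at most $C\int_{\R_+\setminus I}\mu^r\,dy\le Cz^{-1}s^{-2}$.
\item On $I$, both $v$ and $\Psi(z,h_+)$ are $O(z^{-\alpha})$. By \eqref{approx}, replacing the former by the latter costs at most $Cz^{-1}\int_Iy^{1-r}\log y\,dy\le Cz^{-1}s\,(z^\alpha s^{-2})^{2-r}$.
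\end{itemize}
All three errors are $O(z^{-1}s^{-2})$, so that
\begin{equation}\label{closed}
z|h_-(z)|\le z\int_I\Psi(z,|h_+(y)|)^r\,dy+Cs^{-2}.
\end{equation}

\step2{Iteration}
Define the finite, nondecreasing function
\[
P(S):=\sup\{y\log y\,|h_\pm(y)|:\ 2R\le y\le e^S\},
\]
where both signs are included. Let $S$ be large and $S\le s\le S/\theta$. For $y\in I$, we have $\alpha s-2\log s\le\log y\le\theta s\le S$. Thus $|h_+(y)|\le a/y$ on $I$, with $a:=P(S)/(\alpha s-2\log s)$. By \eqref{closed} and Lemma \ref{lem:ode}(d),
\[
sz|h_-(z)|\le\frac{\alpha s}{\alpha s-2\log s}P(S)+\frac Cs.
\]
The same bound holds for $h_+$. It follows that
\[
1+P(S/\theta)\le(1+CS^{-\frac12})(1+P(S)).
\]
The product of the factors $1+CS^{-1/2}$ along a geometric sequence converges, so $P$ is bounded.

\step3{Decay of the energy}
By Step 2, \eqref{approx} and $r>2$, we have $|v|\le C/(y\log y)$ for $2R\le y\le z$. Fix a large time $t$ and put $y_*:=t^\alpha/\log t$. On the part of the support where $x\ge0$, we have $0\le y\le t+R\le z$. Using \eqref{mu}, we find
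\[
\int_{x\ge0}(v^2+w^2)\,dx\le C\Big(y_*t^{-2\alpha}+\int_{y_*}^\infty\frac{dy}{y^2\log^2y}+\frac1t\Big)\le\frac{Ct^{-\alpha}}{\log t}.
\]
The half-line $x\le0$ is symmetric, and \eqref{logup} follows.

\subsection{Lower bound for $\rho_0\ge|u_0|$}
Now $v,w\ge0$. The additive error in \eqref{closed} is not suited to a lower bound, so we derive a version with relative errors.

\step1{Two one-sided inequalities}
By \eqref{null}, $\partial_zv\ge-v^r$ and $\partial_yw\ge-w^r$. The first inequality and Lemma \ref{lem:ode}(b) give
\begin{equation}\label{vlow}
v(y,z)\ge\Psi(z,h_+(y)),\qquad2R\le y\le z.
\end{equation}
The second one and \eqref{mu} give $\partial_yw\ge-Cz^{1-r}w$. Hence $w(y,z)\le Ch_-(z)$ for $0\le y\le z$, and $\int_0^zw^r\,dy\le Cz^{2-r}h_-(z)$. Moreover, $g(v-w)\ge(v-C/z)_+^r-w^r$. Integrating in $y$, we obtain
\begin{equation}\label{hlow}
(1+Cz^{2-r})\,h_-(z)\ge\int_0^z\big(v(y,z)-C/z\big)_+^r\,dy,\qquad z\ge2R.
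\end{equation}

\step2{A rough bound}
Since $\rho_0\not\equiv0$, we may assume by symmetry that $v\ge c$ on an interval of the initial line. By Lemma \ref{lem:ode}(b), $v(y,z)\ge cz^{-\alpha}$ for $y$ in a fixed interval and $z\ge2R$. Then \eqref{hlow} gives $h_-(z)\ge cz^{-1-\alpha}$ for large $z$. In particular $h_-\ge c$ on some bounded interval. The mirror images of \eqref{vlow} and \eqref{hlow} then give $h_+(y)\ge cy^{-1-\alpha}$ for large $y$. So there is $y_0\ge2R$ such that the nonincreasing function
\[
Q(S):=\inf\{y\log y\,h_\pm(y):\ y_0\le y\le e^S\}
\]
satisfies $ce^{-\alpha S}\le Q(S)\le C$ for $S\ge\log y_0$.

\step3{Iteration}
Let $z=e^s$ be large and $a:=Q(\theta s)/(\alpha s+2\log s)$. Then $cz^{-\alpha\theta}/s\le a\le C/s$. Consider the points
\[
y=a\big((r-1)z\big)^\alpha\eta,\qquad1/s\le\eta\le s.
\]
They satisfy $y\ge cz^{\alpha(1-\theta)}s^{-2}\ge y_0$ and $\log y\le\alpha s+2\log s\le\theta s$. Hence $h_+(y)\ge a/y$, and \eqref{vlow} gives
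\[
v(y,z)\ge\Psi(z,a/y)=\big((r-1)z\big)^{-\alpha}(1+\eta^{r-1})^{-\alpha}\ge cz^{-\alpha}/s.
\]
In particular, $v-C/z\ge(1-1/s)\Psi(z,a/y)$ at these points. By \eqref{hlow} and Lemma \ref{lem:ode}(d),
\[
zh_-(z)\ge\Big(1-\frac Cs\Big)\alpha a\int_{1/s}^s(1+\eta^{r-1})^{-1-\alpha}\,d\eta\ge\Big(1-\frac Cs\Big)\alpha a.
\]
The same bound holds for $h_+$. For $S$ large and $S\le s\le S/\theta$, we have $Q(\theta s)\ge Q(S)$. Therefore
\[
Q(S/\theta)\ge(1-CS^{-\frac12})\,Q(S).
\]
The corresponding infinite product is positive, so $h_\pm(y)\ge c/(y\log y)$ for all $y\ge y_0$.

At a large time $t$ and for $y_0\le y\le t^\alpha/\log t$, we thus have $h_+(y)\ge ct^{-\alpha}$ and $y\le z\le2(t+R)$. By \eqref{vlow}, $v\ge ct^{-\alpha}$ on this interval. Hence $E(t)\ge ct^{-\alpha}/\log t$, which is \eqref{loglow}.

\subsection{Lower bound for nonzero mass}
Suppose that $E(t)=o(t^{-\alpha}/\log t)$. Then
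\[
\|u(t)\|_{L^r}^r\le\|u(t)\|_{L^\infty}^{r-2}E(t)=o\big(1/(t\log t)\big).
\]
Fix a large $t$. The region $0\le y\le t^{\alpha/2}$ contributes at most $Ct^{-\alpha/2}$ to $\|v(t)\|_{L^1}$. On each characteristic with $y\ge t^{\alpha/2}$, $v$ vanishes until the time $t_1:=t^{\alpha/2}/2-R$. By \eqref{vw},
\[
\|v(t)\|_{L^1}\le Ct^{-\frac\alpha2}+C\int_{t_1}^t\|u(s)\|_{L^r}^r\,ds=o(1),
\]
because $\int_{t_1}^tds/(s\log s)$ stays bounded. The same holds for $w$. As $\int\rho\,dx$ is conserved, $\int\rho_0\,dx=0$. This proves the last assertion of Theorem \ref{thm3}. \qed

\section{Extensions and open problems}\label{sec:ext}
The following questions are not settled here.
\begin{enumerate}
\item[1.] \emph{General systems with $1<r<3$.} The proof of \eqref{nash} uses the structure of the $p$-system only through the $L^1$ bound. We do not know whether such a bound holds under \eqref{K} alone, and the best exponent in Theorem \ref{thm1}(2) is unknown.
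\item[2.] \emph{Asymptotic profiles.} For $r<2$, we expect $\rho$ to approach the source-type solution of the nonlinear diffusion equation in Section \ref{sec:main}. For $r>2$, the relation $k(s)=\alpha k(\alpha s)$ is solved by $\psi(\log s)/s$ for any $\psi$ of period $\log(r-1)$. This suggests that $t^\alpha\log t\,E(t)$ may oscillate periodically in $\log\log t$.
\item[3.] \emph{Quasilinear systems.} We used constant speeds in the interaction estimates, and the $L^2$ contraction to obtain global solutions. Neither is available for the compressible Euler equations with nonlinear friction.
\end{enumerate}

\section{Appendix}

\subsection{The Cauchy problem}
\begin{lemma}\label{lem:wp}
Assume \eqref{f} and let $U_0\in H^1$. Then \eqref{sys} has a unique solution $U\in L^\infty(\R_+;H^1)\cap W^{1,\infty}(\R_+;L^2)$, which is bounded and uniformly continuous. If $U_0\in L^p$, $1\le p<\infty$, then $U\in C(\R_+;L^p)$. The support spreads at speed at most $|A|$. The $L^2$ distance between two solutions is nonincreasing, so the flow extends to a contraction semigroup on $L^2$. For $L^2$ data, one still has $2\kappa\int_t^\infty\cD^{r+1}\le E(t)$.
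\end{lemma}

\begin{proof}
The group $e^{-tA\partial_x}$ translates each $V_j$, so it is uniformly bounded on every $L^p$. Picard iteration gives a local solution in $L^2\cap L^\infty$, with the stated support property. This solution remains in $L^p$ as long as it is bounded, since $|F(U)|\le C\|U\|_{L^\infty}^{r-1}|U|$.

The monotonicity of $f$ gives the $L^2$ contraction. Comparing $U$ with $0$ and with its translates, we get $\|U(t)\|_{H^1}\le\|U_0\|_{H^1}$. Hence $U$ is bounded and global, and the equation bounds $\partial_tU$ in $L^2$. By the inequality $\|\varphi\|_{L^\infty}^2\le\|\varphi\|_{L^2}\|\varphi'\|_{L^2}$, $U$ is H\"older continuous in $(x,t)$. In particular, \eqref{char} holds along every characteristic. The last assertion follows from \eqref{energy} and Fatou's lemma.
\end{proof}

\subsection{The scalar flow}
The flow of $a'=-g(a)$, with $g(a)=|a|^{r-1}a$, is
\begin{equation}\label{Psi}
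\Psi(s,a):=a\big(1+(r-1)s|a|^{r-1}\big)^{-\alpha},\qquad s\ge0.
\end{equation}
It is odd and increasing in $a$. Its modulus is nonincreasing in $s$ and at most $\min\{|a|,((r-1)s)^{-\alpha}\}$.

\begin{lemma}\label{lem:ode}
In {\rm(a)--(c)}, let $a(\cdot)$ be Lipschitz and $e$ integrable on $[0,s]$.
\begin{enumerate}
\item[(a)] If $a'=-g(a)+e$, then $|a(s)-\Psi(s,a(0))|\le\int_0^s|e|$.
\item[(b)] If $a\ge0$ and $a'\ge-a^r$, then $a(s)\ge\Psi(s,a(0))$.
\item[(c)] If $a,e\ge0$ and $a'\le-c\,a^r+e$, then $a(s)\le(c(r-1)s)^{-\alpha}+\int_0^se$.
\item[(d)] For all constants $a,z>0$,
\[
z\int_0^\infty\Psi(z,a/y)^r\,dy=\alpha a\int_0^\infty(1+\eta^{r-1})^{-1-\alpha}\,d\eta=\alpha a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the monotonicity of $g$. For (c), the function $b(s):=a(s)-\int_0^se$ satisfies $b\le a$, hence $b'\le-c\,b_+^r$, and so $b(s)\le(c(r-1)s)^{-\alpha}$. For (d), substitute $y=a((r-1)z)^\alpha\eta$ and note that $(1+\eta^{r-1})^{-1-\alpha}$ is the derivative of $\eta(1+\eta^{r-1})^{-\alpha}$.
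\end{proof}

\end{document}
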